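# A SHORT PROOF OF STANDARDNESS FOR BINARY PROCESSES WITH DECAYING MEMORY

Claude

*Autonomous unpublished manuscript*

Bressaud, Maass, Martínez and San Martín showed that a binary stationary process has a standard filtration when its memory decays fast enough. We give a direct proof of their theorem. Each symbol of the process is read off from finitely many independent uniform variables, and the reading succeeds almost surely because the probabilities of disjoint events add up to at most one. The proof uses no approximating process, auxiliary Markov chain or limit theorem.

**1. Introduction and notation.** Consider a stationary process $(X_n : n\le 0)$ with values in $\{0,1\}$. For any process $Y$, write $\mathcal F^Y_n=\sigma(Y_m : m\le n)$, $Y[m;n]=(Y_m,\dots,Y_n)$ and $Y(-\infty;n]=(Y_m : m\le n)$. All $\sigma$-fields are completed. A filtration $\mathcal F$ is *immersed* in a larger filtration $\mathcal G$ when every $\mathcal F$-martingale is a $\mathcal G$-martingale.

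DEFINITION 1. The filtration $\mathcal F^X$ is *standard* when, possibly on an enlarged probability space, it is immersed in $\mathcal F^W$ for some sequence $(W_n : n\le0)$ of i.i.d. uniform r.v.'s (see [7, 10]).

The main result of [1], Theorem 3 there, derives standardness from the divergence of a series, a type of condition that goes back to Harris [8]. We prove that result in full as Theorem 3 below.

The proof in [1] couples $X$ with processes started at remote times and follows the length of their current agreement with $X$. It shows by induction that this length stochastically dominates a "house of cards" Markov chain. It then applies the limit theorem for chains that are not positive recurrent. Ceillier [2] and Ceillier and Leuridan [3] follow this scheme when they extend the theorem to finite alphabets. The theorem can also be deduced from the perfect simulation of Comets, Fernández and Ferrari [4]. That route needs a countable partition of the unit interval for each past, a coalescing family of house of cards chains, the same limit theorem, and a uniqueness statement to identify the simulated process with $X$.

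We keep the sequence $W$ of [1], whose properties are proved again in Section 2. In Section 3 the rest of the argument is replaced by a volume estimate for some boxes and the single inequality (8).

The ingredients have precedents. Determining a symbol from a finite window of uniform variables, by means of infima of the transition probabilities, is the idea of [4]. Versions that take into account the symbols already found appear in [5, 6], and boxes indexed by words appear in the priming lemma of [2]. Inequality (8) is a last passage decomposition, of the kind behind Kac's recurrence formula [9]. The simplification comes from applying it directly to the times at which $W$ fails to reveal $X$. These times form a stationary random set, so we only have to show that one number is zero, instead of showing that a sequence converges.

**2. The driving sequence.** Fix a Borel version
$$\mathbb P(i|\mathbf x)=\mathbb P(X_0=i\,|\,X(-\infty;-1]=\mathbf x)$$
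of the transition law, defined for every left-infinite binary sequence $\mathbf x$. As in [1], we suppose it is strictly positive. Put $f_n=\mathbb P(0|X(-\infty;n-1])$. By stationarity, $f_n$ is a version of $\mathbb P(X_n=0|\mathcal F^X_{n-1})$.

Enlarge the space with i.i.d. r.v.'s $(V_n : n\le0)$, uniform on $(0,1)$ and independent of $X$. Set $\mathcal G_n=\mathcal F^X_n\vee\mathcal F^V_n$ and

$$
W_n=\begin{cases} f_nV_n, & \text{if } X_n=0,\\ 1-(1-f_n)V_n, & \text{if } X_n=1.\end{cases}\tag{1}
$$

Then

$$X_n=\mathbf 1(W_n>f_n).\tag{2}$$

LEMMA 2. *The r.v.'s $(W_n : n\le 0)$ are independent and uniform on $[0,1]$. If each $X_n$ is $\mathcal F^W_n$-measurable, then $\mathcal F^W=\mathcal G$ and $\mathcal F^X$ is standard.*

PROOF. Given $\mathcal G_{n-1}$, the variable $W_n$ is uniform on $(0,f_n)$ with probability $f_n$, and uniform on $(f_n,1)$ with probability $1-f_n$. Hence it is uniform on $[0,1]$ and independent of $\mathcal G_{n-1}$. As $W$ is adapted to $\mathcal G$, the first claim follows.

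If $X$ is adapted to $\mathcal F^W$, then so is $V$, by (1), and therefore $\mathcal F^W=\mathcal G$. Finally, $\mathcal F^X$ is immersed in $\mathcal G$ because $V$ is independent of $X$. $\square$

**3. The driving sequence determines the process.** For $p\ge0$, the memory at distance $p$ is measured by

$$
\gamma_p=1-\inf\frac{\mathbb P(i|\mathbf x)}{\mathbb P(i|\mathbf y)},\tag{3}
$$

where the infimum runs over $i\in\{0,1\}$ and all pairs $\mathbf x,\mathbf y$ whose last $p$ symbols agree.

THEOREM 3. *If*

$$\sum_{\ell=0}^\infty\ \prod_{p=0}^{\ell}(1-\gamma_p)=\infty,\tag{4}$$

*then $\mathcal F^W=\mathcal G$ and $\mathcal F^X$ is standard.*

PROOF. For a word $z\in\{0,1\}^p$, $p\geq 0$, let $a(z)$ and $b(z)$ be the infimum and the supremum of $\mathbb P(0|\mathbf x)$ over the sequences $\mathbf x$ ending in $z$. By (3), $a(z)\ge(1-\gamma_p)b(z)$, so $b(z)-a(z)\le\gamma_p$.

Attach to $z$ a box $B_z\subseteq[0,1]^p$. The box of the empty word is the one-point space, of volume 1, and

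$$B_{z0}=B_z\times[0,a(z)],\qquad B_{z1}=B_z\times(b(z),1].\tag{5}$$

When $X(-\infty;n-1]$ ends in $z$, we have $a(z)\le f_n\le b(z)$. By (2), $W_n\le a(z)$ then forces $X_n=0$, and $W_n>b(z)$ forces $X_n=1$. Induction on $n-m$ gives, for $m<n\le0$ and $z\in\{0,1\}^{n-m}$,

$$W[m+1;n]\in B_z\quad\Longrightarrow\quad X[m+1;n]=z.\tag{6}$$

Call the time interval $(m,n]$ *readable* if $W[m+1;n]$ lies in one of the boxes. By (5), every nonempty initial segment of a readable interval is readable. For $z$ of length $p$, the boxes $B_{z0}$ and $B_{z1}$ are disjoint and fill a proportion at least $1-\gamma_p$ of $B_z\times[0,1]$. Since the $W_n$ are i.i.d. uniform, an interval of length $\ell$ is therefore readable with probability

$$\sum_{z\in\{0,1\}^\ell}\operatorname{vol}(B_z)\ \ge\ \beta_\ell:=\prod_{p=0}^{\ell-1}(1-\gamma_p).\tag{7}$$

Let $D_n\in\mathcal F^W_n$ be the event that no interval $(m,n]$, $m<n$, is readable. As $W$ is i.i.d., $q=\mathbb P(D_n)$ does not depend on $n$. Consider the events
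$$E_m=D_m\cap\{(m,0]\text{ is readable}\},\qquad m<0.$$
They are pairwise disjoint: if $m<k<0$ and $E_m$ occurs, then $(m,k]$ is readable, so $D_k$ does not occur. Moreover, $D_m$ is independent of $W[m+1;0]$. Thus

$$1\ \ge\ \sum_{m<0}\mathbb P(E_m)\ \ge\ q\sum_{\ell\ge1}\beta_\ell.\tag{8}$$

The last series is the one in (4), so $q=0$. Almost surely, then, some readable interval ends at $n$. By (6), up to a null set,
$$\{X_n=1\}=\bigcup_{p\ge0}\ \bigcup_{z\in\{0,1\}^p}\{W[n-p;n]\in B_{z1}\}\ \in\ \mathcal F^W_n,$$
and Lemma 2 completes the proof. $\square$

REMARK 4. The statement in [1] also assumes that $\gamma_p\to0$ and that all cylinders have positive measure. We used neither assumption. Furthermore, $\gamma_p$ served only as an upper bound for
$$\delta_p=\max\{b(z)-a(z) : z\in\{0,1\}^p\},$$
so it suffices to assume (4) with $\delta_p$ in place of $\gamma_p$. Positivity of $\mathbb P(i|\mathbf x)$ can then be dropped. Indeed, almost surely $f_n>0$ on $\{X_n=0\}$ and $f_n<1$ on $\{X_n=1\}$, so (2) still holds, and (1) can still be solved for $V_n$, outside a null set. The same proof therefore yields Ceillier's refinement for two symbols, [2], Theorem 2(2).

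REMARK 5. The argument also bounds the number of variables needed to read a symbol. Fix $L\ge1$, and redefine $D_n$ as the event that no readable interval of length at most $L$ ends at $n$. The events $E_{-L},\dots,E_{-1},D_0$ are disjoint for the same reason as before. Hence $X_n$ can be read from $W[n-L+1;n]$ by (6), except on an event of probability at most
$$\frac1{1+\beta_1+\dots+\beta_L}.$$
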